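# Lifting Monads to Subscones by Comparing Images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goubault-Larrecq, Lasota and Nowak define logical relations for Moggi's computational lambda-calculus by lifting a strong monad, together with monoidal closed structure, to a subscone. We give a short proof of their lifting theorem that yields the same liftings. The subscone is replaced by an equivalent category whose objects are arbitrary arrows, preordered by inclusion of images. The hypotheses of the theorem then give the required inequalities almost verbatim, and diagonal fill-in is confined to one elementary lemma. One clause of the original statement, on cartesian products along functors that do not preserve them, is false. We give a counterexample, and prove that clause under a necessary and sufficient condition.

## 1. Introduction

### 1.1. *Motivation and context.*

A logical relation assigns a relation to each type, in such a way that every term respects these relations. Categorically, one starts from a model $\boldsymbol C$, forms its *subscone*, a category of objects equipped with relations, and lifts the structure of $\boldsymbol C$ to it (Mitchell and Scedrov, 1993). For the computational lambda-calculus, this structure includes a strong monad $\boldsymbol T$ (Moggi, 1991).

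The main theorem of (Goubault-Larrecq, Lasota and Nowak, 2005), henceforth GLN, provides such a lifting. Its data are a monoidal functor $|\_|:\boldsymbol C\to\mathbb C$, a strong monad $\mathbb T$ on $\mathbb C$, a strong monad morphism $\sigma:\mathbb T|\_|\Rightarrow|\boldsymbol T\_|$, and a compatible factorization system. A relation $m:S\hookrightarrow|A|$ is sent to the image of
$$\mathbb TS\xrightarrow{\ \mathbb Tm\ }\mathbb T|A|\xrightarrow{\ \sigma_A\ }|\boldsymbol TA|.$$
Tensor products and exponentials are also defined as images. The original proof must therefore construct arrows between iterated images: the multiplication, the associativity and unit isomorphisms, their inverses, the strength, and so on. This takes a dozen diagrams, most of them three-dimensional, each completed by one or two diagonal fill-ins.

We construct none of these arrows. We let *any* arrow $a:S\to|A|$ stand for a relation, and compare two such arrows by their images. The tensor product then needs no factorization at all. Moreover, each coherence law assumed of $|\_|$ or $\sigma$ gives an equation of the form
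$$|h|\circ a=b\circ g,$$
and such an equation already shows that $h$ maps the image of $a$ into that of $b$. Only two compatibility checks with the factorization system remain, one for the tensor and one for the multiplication. Each takes one line.

All the monadic, monoidal and closed clauses of the theorem are proved under the original hypotheses. In particular, $\mathbb T$ is only assumed to send *relevant* pseudoepis to pseudoepis. The cartesian clause needs a correction, since under the stated hypotheses the subscone may fail to be cartesian closed. We prove it in exactly the cases where the lifted tensor is a product. These include all product-preserving functors $|\_|$.

### 1.2. *Outline.*

Section 2 introduces the preorder. We lift monads in Section 3, monoidal structures in Section 4, strengths and mediators in Section 5, and exponentials in Section 6. Each of these sections ends with its hypotheses, labelled as in GLN. Section 7 gathers the results into Theorem 7.1. Section 8 contains an illustration and the counterexample. Earlier work is discussed in Section 9, and Section 10 concludes.

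## 2. Preliminaries

### 2.1. *Subscones.*

Throughout, $|\_|:\boldsymbol C\to\mathbb C$ is a functor, and $\mathbb C$ carries a *mono factorization system*. This consists of a class of monos, the *relevant monos*, and a class of arrows, the *pseudoepis*, which need not be epi. Both classes are closed under composition with isomorphisms, and:

- every arrow $a$ factors as $\bar a\circ e_a$, with $\bar a$ a relevant mono and $e_a$ a pseudoepi;
- if $f\circ e=m\circ u$, with $e$ a pseudoepi and $m$ a relevant mono, then $w\circ e=u$ and $m\circ w=f$ for some $w$.

We fix one factorization of each $a$, and call $\bar a$ its *image*. Say that $f$ *factors through* $m$ when $f=m\circ w$ for some $w$. Of the second axiom, the diagonal fill-in property, we use only the following consequence.

> **(F)** If $e$ is a pseudoepi and $f\circ e$ factors through a relevant mono $m$, then so does $f$.

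The objects of the *subscone* are the relevant monos $m:S\to|A|$, with $A$ specified. A morphism from $m$ to $m':S'\to|A'|$ is a pair of arrows $g:S\to S'$ and $h:A\to A'$ with $|h|\circ m=m'\circ g$. The functor $U$ to $\boldsymbol C$ retains $A$ and $h$. A *lifting* of a structure on $\boldsymbol C$ is a structure of the same kind that $U$ maps strictly to the given one.

### 2.2. *Predicates.*

A *predicate* on an object $A$ of $\boldsymbol C$ is an arbitrary arrow $a:S\to|A|$. For $h:A\to B$, put
$$h\cdot a=|h|\circ a.$$
Thus arrows of $\boldsymbol C$ act on predicates from the left, and arrows of $\mathbb C$ act by composition from the right. The two actions commute. We print structure maps of $\boldsymbol C$ in bold, and usually omit subscripts.

For predicates $a,b$ on the same object, write $a\preceq b$ if $a$ factors through $\bar b$. Write $a\simeq b$ if $a\preceq b$ and $b\preceq a$.

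**Lemma 2.1.** The relation $\preceq$ is a preorder, and:

- (a) $a\circ g\preceq a$ for every $g$, and $a\circ e\simeq a$ for every pseudoepi $e$. In particular $a\simeq\bar a$.
- (b) If $a\preceq b$, then $h\cdot a\preceq h\cdot b$.
- (c) If $m$ is a relevant mono, then $a\preceq m$ if and only if $a$ factors through $m$.

*Proof.* The equation $a\circ g=\bar a\circ e_a\circ g$ gives $a\circ g\preceq a$, and hence reflexivity. As $a\circ e$ factors through its own image, so does $a$, by (F). This proves (a).

If $b=\bar b\circ e_b$ factors through a relevant mono $m$, then so does $\bar b$, by (F), and hence so does every $a\preceq b$. Taking $m=\bar c$ gives transitivity. Taking $b=m$ gives one direction of (c), and the other is part of (a).

For (b), write $a=\bar b\circ u$. By (a),
$$h\cdot a=(h\cdot\bar b)\circ u\preceq h\cdot\bar b\simeq(h\cdot\bar b)\circ e_b=h\cdot b.\qquad\square$$

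We use (a) and (b) without further mention.

**Definition 2.2.** The category $\mathcal P$ has all predicates as objects. If $a$ is on $A$ and $b$ is on $B$, a morphism $h:a\to b$ is an arrow $h:A\to B$ of $\boldsymbol C$ such that $h\cdot a\preceq b$.

Morphisms compose by Lemma 2.1. Whether $h$ is a morphism depends only on the $\simeq$-classes of $a$ and $b$. The following is immediate.

**Fact 2.3.** If $h\cdot a=b\circ g$, then $h:a\to b$. If $h$ and $g$ are also invertible, then $h^{-1}\cdot b=a\circ g^{-1}$, so $h$ is an isomorphism of $\mathcal P$.

The forgetful functor $\mathcal P\to\boldsymbol C$ is faithful, so a diagram of $\mathcal P$ commutes as soon as it does in $\boldsymbol C$. To lift a structure to $\mathcal P$, it is therefore enough to choose the predicates and to check that the given arrows of $\boldsymbol C$ are morphisms. Functoriality, naturality and all coherence equations are inherited. We work in $\mathcal P$ until Section 7.

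## 3. Lifting of a Monad

Let $(\boldsymbol T,\boldsymbol\eta,\boldsymbol\mu)$ and $(\mathbb T,\eta,\mu)$ be monads on $\boldsymbol C$ and $\mathbb C$. Let $\sigma$ be a *monad morphism*, that is, a natural transformation $\sigma_A:\mathbb T|A|\to|\boldsymbol TA|$ such that
$$|\boldsymbol\eta_A|=\sigma_A\circ\eta_{|A|},\qquad |\boldsymbol\mu_A|\circ\sigma_{\boldsymbol TA}\circ\mathbb T\sigma_A=\sigma_A\circ\mu_{|A|}.\tag{1}$$
For a predicate $a$ on $A$, let $a^\sharp=\sigma_A\circ\mathbb Ta$, a predicate on $\boldsymbol TA$. Functoriality of $\mathbb T$ and naturality of $\sigma$ give
$$(a\circ g)^\sharp=a^\sharp\circ\mathbb Tg,\qquad(h\cdot a)^\sharp=\boldsymbol Th\cdot a^\sharp.\tag{2}$$
Precomposing the laws (1) with $a$ and $\mathbb T^2a$, and using naturality of $\eta$ and $\mu$, gives
$$\boldsymbol\eta\cdot a=a^\sharp\circ\eta,\qquad\boldsymbol\mu\cdot a^{\sharp\sharp}=a^\sharp\circ\mu.\tag{3}$$

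A pseudoepi is *relevant* if it is the pseudoepi part of a factorization of $m^\sharp$, for some relevant mono $m$. We assume that $\mathbb T$ sends relevant pseudoepis to pseudoepis.

### 3.1. *$\dot T$ on objects.*

Put $\dot Ta=(\bar a)^\sharp$. If $a=\bar b\circ u$, then $a^\sharp=\dot Tb\circ\mathbb Tu$ by (2). Hence
$$a\preceq b\quad\text{implies}\quad a^\sharp\preceq\dot Tb.\tag{4}$$

### 3.2. *$\dot T$ on morphisms.*

If $h:a\to b$, then $h\cdot\bar a\preceq b$. By (2) and (4),
$$\boldsymbol Th\cdot\dot Ta=(h\cdot\bar a)^\sharp\preceq\dot Tb.$$
The case $h=\mathrm{id}$ shows that $\dot T$ is monotone.

### 3.3. *Unit.*

By (3) and (4), $\boldsymbol\eta\cdot a\preceq a^\sharp\preceq\dot Ta$.

### 3.4. *Multiplication.*

Write $(\bar a)^\sharp=\overline{\dot Ta}\circ e$ for the chosen factorization. The pseudoepi $e$ is relevant, so $\mathbb Te$ is a pseudoepi. By (2), $(\bar a)^{\sharp\sharp}=\dot T\dot Ta\circ\mathbb Te\simeq\dot T\dot Ta$. Therefore, by (3),
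$$\boldsymbol\mu\cdot\dot T\dot Ta\simeq\boldsymbol\mu\cdot(\bar a)^{\sharp\sharp}\preceq(\bar a)^\sharp=\dot Ta.$$

So the monad lifts to $\mathcal P$, given:

> **(i)** a functor $|\_|:\boldsymbol C\to\mathbb C$;
>
> **(ii)** monads $\boldsymbol T$, $\mathbb T$ and a monad morphism $\sigma$;
>
> **(iii)** a mono factorization system on $\mathbb C$;
>
> **(iv)** $\mathbb Te$ is a pseudoepi for every relevant pseudoepi $e$.

## 4. Lifting Monoidal Structures

Let $(\boldsymbol C,\otimes,\boldsymbol I,\boldsymbol\alpha,\boldsymbol\ell,\boldsymbol r)$ and $(\mathbb C,\otimes,I,\alpha,\ell,r)$ be monoidal categories. Let $|\_|$ be *monoidal* in the lax sense. It comes with a natural transformation $\theta:|A|\otimes|B|\to|A\otimes B|$ and an arrow $\iota:I\to|\boldsymbol I|$ such that
$$\begin{gathered}
|\boldsymbol\alpha|\circ\theta\circ(\theta\otimes\mathrm{id})=\theta\circ(\mathrm{id}\otimes\theta)\circ\alpha,\\
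|\boldsymbol\ell|\circ\theta\circ(\iota\otimes\mathrm{id})=\ell,\qquad
|\boldsymbol r|\circ\theta\circ(\mathrm{id}\otimes\iota)=r.
\end{gathered}\tag{5}$$
We assume that the tensor product of two pseudoepis is a pseudoepi.

### 4.1. *Unit element and tensor product.*

The unit is the predicate $\iota$, and the tensor product is
$$a\boxtimes b=\theta\circ(a\otimes b).$$
Functoriality of $\otimes$ and naturality of $\theta$ give
$$\begin{aligned}
(a\circ u)\boxtimes(b\circ v)&=(a\boxtimes b)\circ(u\otimes v),\\
(h\cdot a)\boxtimes(k\cdot b)&=(h\otimes k)\cdot(a\boxtimes b).
\end{aligned}\tag{6}$$
The operation $\boxtimes$ is monotone. Indeed, if $a'\preceq a$ and $b'\preceq b$, the first equation yields
$$a'\boxtimes b'\preceq\bar a\boxtimes\bar b\simeq(\bar a\boxtimes\bar b)\circ(e_a\otimes e_b)=a\boxtimes b.$$
By the second equation, $h\otimes k$ is then a morphism whenever $h$ and $k$ are.

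### 4.2. *Associativity, units and commutativity.*

Precompose the laws (5) with $(a\otimes b)\otimes c$, $\mathrm{id}\otimes a$ and $a\otimes\mathrm{id}$ respectively. By naturality of $\alpha$, $\ell$ and $r$, they become
$$\begin{gathered}
\boldsymbol\alpha\cdot((a\boxtimes b)\boxtimes c)=(a\boxtimes(b\boxtimes c))\circ\alpha,\\
\boldsymbol\ell\cdot(\iota\boxtimes a)=a\circ\ell,\qquad
\boldsymbol r\cdot(a\boxtimes\iota)=a\circ r.
\end{gathered}$$
By Fact 2.3, $\boldsymbol\alpha$, $\boldsymbol\ell$ and $\boldsymbol r$ are isomorphisms of $\mathcal P$.

Suppose that the two categories have symmetries $\boldsymbol\gamma$ and $\gamma$, and that $|\_|$ is *symmetric*, meaning $|\boldsymbol\gamma|\circ\theta=\theta\circ\gamma$. Then $\boldsymbol\gamma\cdot(a\boxtimes b)=(b\boxtimes a)\circ\gamma$, so the symmetry lifts too.

### 4.3. *Cartesian products.*

Suppose that both monoidal structures are given by finite products. GLN call $|\_|$ *cartesian monoidal* when
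$$|\boldsymbol\pi_i|\circ\theta=\pi_i\qquad(i=1,2).\tag{7}$$
Then $\boldsymbol\pi_i\cdot(a_1\boxtimes a_2)=a_i\circ\pi_i$, so the projections are morphisms.

The two projections of $\boldsymbol 1\times\boldsymbol 1$ coincide. By (7), so do those of $|\boldsymbol 1|\times|\boldsymbol 1|$, and hence any two parallel arrows into $|\boldsymbol 1|$ are equal. Thus ${!}\cdot a=\iota\circ{!}$ for every $a$, and $\iota$ is terminal in $\mathcal P$.

Since $\langle h,k\rangle=(h\times k)\circ\boldsymbol\Delta$ and $\boldsymbol\Delta=\langle\mathrm{id},\mathrm{id}\rangle$, the projections make $\boxtimes$ a product if and only if
$$\boldsymbol\Delta\cdot a\preceq a\boxtimes a\quad\text{for every predicate }a.\tag{8}$$
This holds when $|\_|$ preserves finite products. In that case (7) makes $\theta$ the inverse of $\langle|\boldsymbol\pi_1|,|\boldsymbol\pi_2|\rangle$, so
$$\boldsymbol\Delta\cdot a=\theta\circ\langle a,a\rangle=(a\boxtimes a)\circ\Delta.$$

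The hypotheses of this section were the following. The last one, used only for pairing, is absent from GLN.

> **(i.a)** $\boldsymbol C$, $\mathbb C$ and $|\_|$ are monoidal. For symmetries, **(i.b)** they are symmetric monoidal. For products, **(i.c)** both categories have finite products and $|\_|$ is cartesian monoidal.
>
> **(iii.a)** Pseudoepis are closed under $\otimes$.
>
> **(vii)** Diagonals lift, that is, (8) holds.

## 5. Lifting Strong, Monoidal, and Commutative Monads

We now combine the setting of Section 3 with (i.a) and (iii.a).

### 5.1. *Strong monads.*

Let the monads have strengths $\boldsymbol t:A\otimes\boldsymbol TB\to\boldsymbol T(A\otimes B)$ and $t$. The monad morphism $\sigma$ is *strong* if
$$|\boldsymbol t|\circ\theta\circ(\mathrm{id}\otimes\sigma)=\sigma\circ\mathbb T\theta\circ t.$$
Precompose this law with $a\otimes\mathbb T\bar b$, and use naturality of $t$. Since $a\boxtimes\bar b\preceq a\boxtimes b$, (4) gives
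$$\boldsymbol t\cdot(a\boxtimes\dot Tb)=(a\boxtimes\bar b)^\sharp\circ t\preceq\dot T(a\boxtimes b).$$
So the strength lifts.

### 5.2. *Monoidal and commutative monads.*

Let the monads be monoidal, with mediators $\boldsymbol d:\boldsymbol TA\otimes\boldsymbol TB\to\boldsymbol T(A\otimes B)$ and $d$. The monad morphism $\sigma$ is *monoidal* if
$$|\boldsymbol d|\circ\theta\circ(\sigma\otimes\sigma)=\sigma\circ\mathbb T\theta\circ d.$$
Precomposing with $\mathbb T\bar a\otimes\mathbb T\bar b$ gives, in the same way,
$$\boldsymbol d\cdot(\dot Ta\boxtimes\dot Tb)=(\bar a\boxtimes\bar b)^\sharp\circ d\preceq\dot T(a\boxtimes b).$$
So the mediator lifts. In the symmetric case, a commutative monad is a monoidal monad satisfying $\boldsymbol T\boldsymbol\gamma\circ\boldsymbol d=\boldsymbol d\circ\boldsymbol\gamma$. This is an equation, so the lifting inherits it.

Besides (i.a), (iii.a) and (iv), the three cases need respectively:

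> **(ii.a)** $\boldsymbol T$, $\mathbb T$ and $\sigma$ are strong;
>
> **(ii.b)** $\boldsymbol T$, $\mathbb T$ and $\sigma$ are monoidal;
>
> **(ii.c)** in the presence of (i.b), $\boldsymbol T$ and $\mathbb T$ are commutative and $\sigma$ is monoidal.

## 6. Lifting Closed Structures

Assume (i.a) and (iii.a), and that $\mathbb C$ has pullbacks. Let both categories be closed on the right. In $\boldsymbol C$, application is $\mathbf{App}:B^A\otimes A\to B$, and the abstraction of $h:C\otimes A\to B$ is $\boldsymbol\Lambda h:C\to B^A$. Abstraction in $\mathbb C$ is written $\Lambda$.

Take predicates $a:S\to|A|$ and $b$ on $B$, with $\bar b:R\to|B|$. Let $a\Rightarrow b$ be the predicate on $B^A$ obtained by pulling back $(\bar b)^S:R^S\to|B|^S$ along
$$\varphi=\Lambda\bigl(\mathbf{App}\cdot(\mathrm{id}_{|B^A|}\boxtimes a)\bigr):|B^A|\to|B|^S.$$

A predicate $x$ on $B^A$ factors through this pullback exactly when $\varphi\circ x$ factors through $(\bar b)^S$. Now $\Lambda$ is a natural bijection, so
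$$\varphi\circ x=\Lambda(\mathbf{App}\cdot(x\boxtimes a)),\qquad(\bar b)^S\circ\Lambda u=\Lambda(\bar b\circ u).$$
Hence
$$x\text{ factors through }a\Rightarrow b\quad\text{if and only if}\quad\mathbf{App}\cdot(x\boxtimes a)\preceq b.\tag{9}$$

Taking $x=(a\Rightarrow b)$ shows that $\mathbf{App}$ is a morphism $(a\Rightarrow b)\boxtimes a\to b$. Given $h:c\boxtimes a\to b$, take $x=\boldsymbol\Lambda h\cdot c$. By (6),
$$\mathbf{App}\cdot(x\boxtimes a)=(\mathbf{App}\circ(\boldsymbol\Lambda h\otimes\mathrm{id}))\cdot(c\boxtimes a)=h\cdot(c\boxtimes a)\preceq b.$$
So $x\preceq(a\Rightarrow b)$ by (9), and $\boldsymbol\Lambda h$ is a morphism $c\to(a\Rightarrow b)$. The $\beta$- and $\eta$-equations are inherited from $\boldsymbol C$.

Reversing both tensor products gives exponentials on the left. Apart from closedness, the only new hypothesis was:

> **(v)** $\mathbb C$ has pullbacks.

Condition (vi) of GLN, that the functors $(\_)^S$ preserve relevant monos, has not been used.

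## 7. Lifting to the Subscone

In a morphism $(g,h)$ of the subscone, $h$ determines $g$, because relevant monos are monic. By Lemma 2.1(c), the subscone is thus the full subcategory of $\mathcal P$ on the relevant monos. For such objects $m$ and $n$, put
$$\widetilde Tm=\overline{m^\sharp},\qquad\widetilde I=\bar\iota,\qquad m\mathbin{\widetilde\otimes}n=\overline{m\boxtimes n},\qquad n^m=\overline{m\Rightarrow n}.\tag{10}$$
These are the objects defined in Diagrams (7), (19), (20) and (55) of GLN.

**Theorem 7.1.** Assume (i) and (iii). The formulas (10) lift the following structures from $\boldsymbol C$ to the subscone.

1. The monad, under (ii) and (iv).
2. The monoidal structure, under (i.a) and (iii.a). The symmetric monoidal structure, under (i.b) and (iii.a).
3. The strong, monoidal or commutative monad, under (i.a), (iii.a), (iv), and respectively (ii.a), (ii.b), or (i.b) and (ii.c).
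4. Exponentials on the right or on the left, under (i.a), (iii.a) and (v), when both categories are closed on that side.
5. The terminal object and the projections, under (i.c) and (iii.a). These projections make $\widetilde\otimes$ a product if and only if (vii) holds, as it does whenever $|\_|$ preserves finite products.

In particular, let $\boldsymbol C$ and $\mathbb C$ be cartesian closed, and assume (i.c), (ii.a), (iii.a), (iv), (v) and (vii). Then the subscone is a cartesian closed category with a strong monad, and $U$ preserves all of this structure strictly.

*Proof.* Sections 3 to 6 prove these statements for $\mathcal P$. The objects (10) are $\simeq$-equivalent to $\dot Tm$, $\iota$, $m\boxtimes n$ and $m\Rightarrow n$ respectively. For the first, note that $m$ and $\bar m$ factor through each other, so that $m^\sharp\simeq(\bar m)^\sharp$ by (2).

As $\dot T$ and $\boxtimes$ are monotone, passing to (10) replaces the source and target of each structure map by equivalent predicates. The same arrows of $\boldsymbol C$ are therefore still morphisms, and they satisfy the same equations. Likewise, (8) holds for all predicates as soon as it holds for relevant monos, which gives the necessity in part 5. $\square$

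Since $U$ is faithful, our structure maps also coincide with those of GLN.

**Corollary 7.2 (Basic Lemma).** In the cartesian closed case above, choose an object of the subscone over the denotation of each base type. Extend this choice by (10) to objects $R_\tau$ and $R_\Gamma$, for all types $\tau$ and contexts $\Gamma$. Then $[\![u]\!]\cdot R_\Gamma\preceq R_\tau$ for every computational lambda-term $\Gamma\vdash u:\tau$.

*Proof.* Interpret $u$ in the subscone. As $U$ preserves every operation used in the interpretation, the resulting morphism lies over $[\![u]\!]$. $\square$

## 8. Examples

In both examples $\mathbb C=\boldsymbol{Set}$, the pseudoepis are the surjections, and the relevant monos are the injections.

### 8.1. *Binary relations.*

This is the basic instance in GLN. Let $\boldsymbol C=\boldsymbol{Set}\times\boldsymbol{Set}$ and $|(A_1,A_2)|=A_1\times A_2$, a product-preserving functor. Given a strong monad $\mathbb T$ on $\boldsymbol{Set}$, take $\boldsymbol T=\mathbb T\times\mathbb T$ and $\sigma=\langle\mathbb T\pi_1,\mathbb T\pi_2\rangle$. The laws of a strong monad morphism hold in each component by naturality of $\eta$, $\mu$ and $t$. Condition (iv) holds because surjections split.

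A predicate is now a span $A_1\leftarrow S\to A_2$. Elements of $S$ are witnesses that a pair is related, and a pair may have several witnesses. The operation $\sharp$ applies $\mathbb T$ to the span. So two computations are related when they are the projections of one computation in $\mathbb TS$. For discrete probability distributions, this asks for a joint distribution supported by the relation. Section 3.4 says that one picks a witness in $\mathbb T^2S$ and flattens it with $\mu$.

### 8.2. *A subscone that is not cartesian closed.*

Section 6.11 and the final summary of Section 9 of GLN state the cartesian clause without (vii). The pairing proposed there is a morphism of the subscone only if
$$\theta\circ\langle|h|,|k|\rangle\circ m=|\langle h,k\rangle|\circ m.$$
Law (7) ensures this only after composition with $|\boldsymbol\pi_1|$ and $|\boldsymbol\pi_2|$, which need not be jointly monic. No other choice of products can repair the statement.

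**Proposition 8.1.** There are data with $\boldsymbol C=\mathbb C=\boldsymbol{Set}$ that satisfy (i.c), (ii.a), (iii.a), (iv), (v) and (vi), and whose subscone is not cartesian closed.

*Proof.* Let $|A|$ be the set of finitely supported functions $\nu:A\to\mathbb Z$ with $\sum_x\nu(x)=1$, and let
$$(|h|\nu)(y)=\sum_{h(x)=y}\nu(x),\qquad\theta(\nu,\nu')(x,y)=\nu(x)\nu'(y).$$
Let $\iota$ pick the only element of $|\boldsymbol 1|$. The laws (5) follow from associativity and the unit law of multiplication in $\mathbb Z$. Law (7) holds because total masses are $1$. Take both monads, and $\sigma$, to be identities. All the listed conditions then hold.

Up to isomorphism, an object of the subscone is a pair $(A,P)$ with $P\subseteq|A|$. The morphisms $(A,P)\to(B,Q)$ are the maps $h$ with $|h|(P)\subseteq Q$. Directly from this description, products and coproducts are
$$\begin{aligned}
(A,P)\times(B,Q)&=\bigl(A\times B,\ \{w:|\boldsymbol\pi_1|w\in P,\ |\boldsymbol\pi_2|w\in Q\}\bigr),\\
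(A,P)+(B,Q)&=\bigl(A+B,\ |\mathrm{inl}|(P)\cup|\mathrm{inr}|(Q)\bigr).
\end{aligned}$$

Write $2=\{0,1\}$, and $\delta_x$ for the indicator function of $x$. Take
$$X_0=(\{0\},\{\delta_0\}),\qquad X_1=(\{1\},\emptyset),\qquad Y=(2,|2|).$$
The canonical morphism
$$(X_0\times Y)+(X_1\times Y)\longrightarrow(X_0+X_1)\times Y$$
lies over the identity of $2\times2$. Every member of the subset on the left is supported in $\{0\}\times2$. The subset on the right contains
$$\delta_{(0,0)}+\delta_{(1,0)}-\delta_{(1,1)},$$
whose first marginal is $\delta_0$. So the morphism is not invertible. Hence $\_\times Y$ does not preserve coproducts, and has no right adjoint. $\square$

**Remark.** If all pseudoepis are epi, then under (i.c) and (iii.a), condition (vii) is *equivalent* to preservation of finite products. Indeed, assume (vii), and let $a=\mathrm{id}_{|A\times B|}$. The identity $\langle\boldsymbol\pi_1,\boldsymbol\pi_2\rangle$ is a morphism from $a$ to
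$$(\boldsymbol\pi_1\cdot a)\boxtimes(\boldsymbol\pi_2\cdot a)=\theta\circ(|\boldsymbol\pi_1|\times|\boldsymbol\pi_2|).$$
So $a\preceq\theta$, which says that $\bar\theta$ is split epi. Then $\theta$ is epi. It is split mono by (7), hence invertible. Finally, $|\boldsymbol 1|$ is terminal, since it has the point $\iota$ and parallel arrows into it are equal.

## 9. Related work

The theorem and the formulas (10) are due to GLN, as is the use of faithfulness to dispose of equations (their Fact 4.3). The equations that we feed into Fact 2.3 are those that make the full comma category $(\mathbb C\downarrow|\_|)$ inherit the structure componentwise. GLN record them for the monad and the strength, and then give a separate fill-in argument for each structure map of the subscone. Our contribution is to eliminate that second stage. Their methods for producing monad morphisms from adjunctions, and their case studies, supply instances of the hypotheses and are not reproved here.

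Describing exponentials by a pullback is standard in sconing (Mitchell and Scedrov, 1993), and (Hasegawa, 1999) treats glueing of monoidal closed categories. Lifting a functor to relations by applying it to spans goes back to (Barr, 1970).

The ingredients of $\mathcal P$ are also familiar. Preordering arbitrary arrows by factorization gives the *weak subobjects* of (Grandis, 2000). Our preorder additionally identifies $a$ with $a\circ e$ for pseudoepis $e$. Reducing a lifting problem to inequalities is usual in the fibrational approach (Hermida, 1993). It is done systematically for monoidal closed structure in (de Lacroix, Chichery and Santocanale, 2023).

Abstractly, the subscone is reflective in the comma category, and $\mathcal P$ is the Kleisli category of the reflection. One could thus approach the closed case through the reflection theorem of (Day, 1972). That route needs the closed structure of the comma category, the reflection theorem itself, and a further argument for the monad. The direct proof above needs no such result, and its first three clauses do not assume closedness.

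The closest later result that we know of is Theorem 2.5 of (Kammar and McDermott, 2018), which factorizes morphisms of strong monads on one category. It assumes that the source monad preserves the whole left class of the factorization system, and again builds structure maps by diagonal fill-in. Other liftings are obtained by inverse images: the $\top\top$-lifting (Katsumata, 2005), the codensity lifting (Katsumata, Sato and Uustalu, 2018), and the liftings for call-by-push-value of (Azevedo de Amorim, Kura and Saville, 2025). These are different constructions from the direct image studied here.

Subscones of endofunctors of $\boldsymbol{Set}$ are the functor-structured categories of (Adámek and Koubek, 1980), who characterize the cartesian closed ones. So it is known that cartesian closedness can fail. Proposition 8.1 shows that it can fail for a cartesian monoidal functor.

## 10. Conclusions

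Once arbitrary arrows are admitted as predicates, the lifting theorem for monadic types reduces to Lemma 2.1 and one short calculation per operation. The proof also shows what each hypothesis is for. Diagonal fill-in makes comparison of images a preorder that respects composition. Closure of pseudoepis under $\otimes$ makes the tensor monotone. The condition on $\mathbb T$ serves only for the multiplication. Diagonals are the one piece of structure that the original hypotheses do not provide.
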